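# Changing Types and Learning in Signaling Games

Claude

*Autonomous unpublished manuscript*

**Abstract.** We characterize the long-run outcomes of Bayesian learning in signaling games when a sender's type follows an arbitrary stationary Markov chain. A patient sender assigns her experiments to the type that loses least from them, even if a different type stands to gain. When planning horizons and lifetimes grow at comparable rates, every limit of steady states is a *least-loss equilibrium*. For generic payoffs, every least-loss outcome is such a limit, under all regular priors. With fixed types this recovers the characterization of Fudenberg and He (2026), which does not deliver D1. If every type can eventually turn into every other, however slowly, learning selects exactly the D1 outcomes in generic additively separable games. In Spence's model with any finite number of types, it then selects the Riley outcome as the grids become fine.

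JEL classification codes: C72, C73, D82, D83

## 1 Introduction

The predictions of a signaling game depend on who the receiver thinks would send an unexpected signal. Applied work usually settles this with the D1 criterion (Banks and Sobel, 1987; Cho and Kreps, 1987), which in Spence's (1973) model leaves only the least-cost separating outcome of Riley (1979). The learning approach asks whether experience would teach receivers such beliefs. Young senders try unused signals as experiments, and receivers see which types do so.

In the basic model the answer so far is no. Fudenberg and He (2018, 2020) derive belief restrictions that are weaker than D1. Fudenberg and He (2026) compute the beliefs exactly and show that they can support pooling that D1 excludes. All three papers assume that a sender keeps her type for life, although a firm's costs or a borrower's prospects change over time. Fudenberg and He (2018) leave the case of redrawn types open, because the sender then faces a restless bandit and the Gittins index no longer applies.

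This paper solves the model for every stationary Markov process of types. What one type learns about receivers is equally useful to the types she will later become. A patient sender therefore separates two decisions:

- *How often* she tries a signal depends on which of her possible types finds it hardest to rule out a profitable response.
- *When* she tries it depends only on which type loses least from sending it.

Theorem 1 makes this precise. With planning horizon $T$, the number of experiments is asymptotic to $\log T$ divided by an information number. All but $O(\log\log T)$ of them are made by the least-loss types.

Theorem 2 shows that in every finite signaling game, all limits of steady states are least-loss equilibria (LLE). It needs no strictness assumption and covers mixed equilibria. Theorem 3 gives the converse for generic payoffs. Suppose that every type can reach every other, and that the sender's payoff is additively separable between her type and the response. Then, generically,

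$$\text{learning outcomes}=\text{LLE outcomes}=\text{D1 outcomes}=\text{universally divine outcomes}.$$

Thus in these games the failure of learning to deliver D1 depends on types being exactly permanent.

The proof does not solve the sender's dynamic program. We bound her expected number of wasteful experiments under her own posterior, by comparing her policy with one that pauses until a cheaper type arrives. A change of measure then turns this into a bound under the receivers' true strategy.

The results have three limitations. We take patience and lifetime to their limits at comparable rates, which includes senders who simply maximize lifetime payoffs, and we do not treat the iterated limit of Fudenberg and He (2020). We study steady states and not convergence to them. Finally, without separability, changing types need not yield D1 or even the Intuitive Criterion (Example 2).

### 1.1 Related Literature

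The steady-state model is due to Fudenberg and Levine (1993). Our starting point is Fudenberg and He (2020), who add payoff information and bound the learning outcomes between two refinements.

The closest paper is Fudenberg and He (2026), from which we take the notion of a balanced limit. For fixed types they prove the information-number formula and a generic characterization of outcomes, using Gittins indices. The fixed-type case of our theorems is theirs, and they obtain it under weaker assumptions on the senders' priors. What is new here is the treatment of all other type processes, the least-loss restriction, and its consequences.

Clark and Fudenberg (2021) derive a necessary condition for stability that coincides with D1 in co-monotonic games. Their model adds cheap talk, receivers who initially trust it, and senders who play many more times than receivers. We use none of these features. Nöldeke and Samuelson (1997) study selection in Spence's model with perturbed beliefs instead of optimal experiments. Dekel, Fudenberg, and Levine (2004) and Fudenberg and Vespa (2019) show that redrawing types matters for self-confirming equilibrium. The least-loss restriction resembles Myerson's (1978) properness, in which costlier mistakes are infinitely rarer.

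Information numbers and our lower-bound argument come from Lai and Robbins (1985) and Burnetas and Katehakis (1996). That efficient algorithms buy information where it is cheapest is known from Graves and Lai (1997) and, for contextual bandits, Hao, Lattimore, and Szepesvári (2020). Our task is to prove this for the exact Bayesian optimum at every parameter value. Lemma A.3 is similar to an estimate in the analysis of Thompson sampling (Agrawal and Goyal, 2013). Lemma 1 is a simple form of the rare-event learning in Fudenberg, He, and Imhof (2017), and our genericity argument follows Harsanyi (1973).

## 2 An Equilibrium Refinement for Signaling Games

### 2.1 Signaling Game Notation

The sender (she) has a type $\theta\in\Theta$ with full-support distribution $\lambda$, and sends a signal $s\in S$. The receiver (he) sees $s$ and chooses $a\in A$. These sets are finite. Payoffs $u_1(\theta,s,a)$ and $u_2(\theta,s,a)$ are extended linearly to mixed responses. Behavior strategies are $\pi_1(\cdot|\theta)$ and $\pi_2(\cdot|s)$, and we abbreviate $u_1(\theta,s,\pi_2(\cdot|s))$ to $u_1(\theta,s,\pi_2)$. The *outcome* of a profile is the distribution it induces on $\Theta\times S\times A$.

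Let $\mathrm{MBR}(p,s)$ be the set of mixed best responses to $s$ under belief $p$, and let $\mathrm{MBR}(s)=\bigcup_p\mathrm{MBR}(p,s)$. Let $A_s^{\rm BR}$ be the set of actions these responses use. Senders regard the actions in $A_s$ as possible, where $A_s^{\rm BR}\subseteq A_s\subseteq A$. They have no payoff information if $A_s=A$, and they know the receiver's payoffs if $A_s=A_s^{\rm BR}$. Put $\Pi_2=\prod_s\Delta(A_s)$.

We also fix a partition $\mathcal C$ of $\Theta$ into *classes*. In the learning model, two types are in the same class when a sender can move from one to the other.

### 2.2 Least-Loss Equilibria

Fix $\pi_2\in\Pi_2$. Type $\theta$'s best payoff and her *loss* from $s$ are

$$U(\theta)=\max_{s'}u_1(\theta,s',\pi_2),\qquad L(\theta,s)=U(\theta)-u_1(\theta,s,\pi_2).$$

We add $\pi_2$ as an argument when needed. Type $\theta$ *can gain* from $s$ if $u_1(\theta,s,a)>U(\theta)$ for some $a\in A_s$. A signal is *live* if some type can gain from it. The *information number* is

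$$I(\theta,s)=\inf\{\mathrm{KL}(\pi_2(\cdot|s)\,\|\,\alpha):\alpha\in\Delta(A_s),\ u_1(\theta,s,\alpha)>U(\theta)\},$$

where KL is the Kullback–Leibler divergence. It is finite exactly when $\theta$ can gain, and it is positive when $L(\theta,s)>0$.

For a class $C$, let $L(C,s)=\min_{\theta\in C}L(\theta,s)$ and $I(C,s)=\min_{\theta\in C}I(\theta,s)$. Type $\theta\in C$ is *least-loss* at $s$ if $L(\theta,s)=L(C,s)$. We use the conventions $1/\infty=0$ and $1/0=\infty$.

**Definition 1.** A belief $p\in\Delta(\Theta)$ after a live signal $s$ is *consistent* if:

(a) it is supported on least-loss types;

(b) for some $\kappa\ge0$, we have $p(C)=\kappa\lambda(C)/I(C,s)$ for every class with $L(C,s)>0$, and $\kappa=0$ if some class has $I(C,s)=0$.

**Definition 2.** A Nash equilibrium with $\pi_2\in\Pi_2$ is a *least-loss equilibrium (LLE)* if, after each live off-path signal $s$, $\pi_2(\cdot|s)\in\mathrm{MBR}(p,s)$ for some consistent $p$.

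When all losses are positive, (b) gives the classes weights proportional to $\lambda(C)/I(C,s)$. With singleton classes, (a) is vacuous and this is the formula of Fudenberg and He (2026). With a single class, (b) is vacuous and payoff information is irrelevant.

**Proposition 1.** *Suppose there is one class. The LLE outcomes are the outcomes of those Nash equilibria in which, after every signal, the receiver best responds to a belief supported on least-loss types. In particular they do not depend on the sets $A_s$.*

All proofs are in the Appendix.

### 2.3 Examples

In both examples the sender chooses **In** or **Out**. After Out she gets 0 and the receiver has a strictly dominant action. After In he chooses **Up** or **Down**, and Up is optimal exactly when $\theta_1$ is at least as likely as $\theta_2$.

**Example 1.** In costs $1/2$ for $\theta_1$ and $7/8$ for $\theta_2$. Up pays the sender 1 and Down pays her 0. Let $\lambda(\theta_1)=1/10$.

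Against Down the information numbers are $\log2$ and $\log8$. With fixed types, the consistent belief puts probability $1/4$ on $\theta_1$, so pooling on Out is an LLE. With one class, $\theta_1$ is the only least-loss type at In, so this pooling fails. The unique LLE outcome is then the D1 outcome: $\theta_1$ enters, $\theta_2$ enters with probability $1/9$, and Up has probability $7/8$. ◆

**Example 2.** Type $\theta_1$ gets 1 from Up and $-2$ from Down. Type $\theta_2$ gets $-1$ from either, so In is strictly dominated for her.

Against Down the losses are 2 and 1. With one class, pooling on Out is therefore an LLE, although it fails the Intuitive Criterion. The sender enters as $\theta_2$ to learn whether she should enter as $\theta_1$. So with changing types, even a receiver who knows the sender's payoffs cannot rule out dominated signals. ◆

## 3 Comparison to Other Equilibrium Refinements

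Throughout this section there is one class.

### 3.1 D1 and Universal Divinity

Given an equilibrium and an off-path signal $s$, let $D(\theta)$ and $D^\circ(\theta)$ be the sets of $\alpha\in\mathrm{MBR}(s)$ with $u_1(\theta,s,\alpha)>U(\theta)$ and $u_1(\theta,s,\alpha)=U(\theta)$, respectively.

D1 deletes $\theta$ if $D(\theta)\cup D^\circ(\theta)\subseteq D(\theta')\ne\varnothing$ for some $\theta'$. The receiver must best respond to a belief on the remaining types. Universal divinity replaces $D(\theta')$ by $\bigcup_{\theta'\ne\theta}D(\theta')$ and iterates, stopping if a round would delete all remaining types.

A game is *separable* if $u_1(\theta,s,a)=v(\theta,s)+z(s,a)$.

**Proposition 2.** *In a separable game, the LLE outcomes, the D1 outcomes, and the universally divine outcomes coincide.*

### 3.2 The Riley Outcome

In a *Spence game* the types are productivities $\theta_1<\dots<\theta_n$. The sender chooses education $e$ from a finite subset of $[0,\bar e]$, and the receiver chooses a wage $w$ from a finite set. Payoffs are $w-c(\theta,e)$ and $-(w-\theta)^2$. We assume:

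- $c$ is continuous and strictly increasing in $e$;
- for $e'>e$, the difference $c(\theta,e')-c(\theta,e)$ is strictly decreasing in $\theta$;
- $c(\theta_n,\bar e)-c(\theta_n,0)>\theta_n-\theta_1$.

The *mesh* is at most $\varepsilon$ if every point of $[0,\bar e]$ is within $\varepsilon$ of a signal and every point of $[\theta_1,\theta_n]$ is within $\varepsilon$ of a wage. In the *Riley outcome*, type $\theta_i$ chooses $e_i$ and is paid $\theta_i$, where

$$e_1=0,\qquad \theta_i-c(\theta_i,e_i)=\theta_{i+1}-c(\theta_i,e_{i+1}).\tag{1}$$

**Proposition 3.** *As the mesh tends to zero, any sequence of LLE outcomes converges weakly to the Riley outcome.*

## 4 Steady-State Learning with Changing Types

### 4.1 Random Matching and Types

There are unit masses of senders and receivers, randomly matched each period. Each agent survives a period with probability $\gamma\in(0,1)$ and is otherwise replaced. Agents discount by $\delta\in(0,1]$, so they maximize expected payoffs weighted by $(\delta\gamma)^t$. The *planning horizon* is $T=1/(1-\delta\gamma)$.

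A sender's first type is drawn from $\lambda$. Her type then follows a Markov chain whose transition matrix $Q$ she knows, with $\lambda Q=\lambda$. The classes in $\mathcal C$ are the communicating classes of $Q$. They are closed because $\lambda$ has full support. Fixed types correspond to the identity matrix, and any irreducible $Q$ gives a single class.

The sender sees her current type before choosing a signal. Both agents observe $(\theta,s,a)$ after their match. Receivers know $\lambda$.

### 4.2 Learning by Individual Agents

Each agent is a Bayesian who takes the other population's aggregate strategy to be constant but unknown. Senders' priors may differ across classes. We assume throughout that priors are regular.

**Definition 3.** Priors are *regular* if:

(a) each sender's prior on $\Pi_2$ is independent across signals, and each marginal has a density on $\Delta(A_s)$ bounded below by a positive multiple of a Dirichlet density;

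(b) the receivers' prior on $\pi_1$ is independent across types, and each marginal has a density on $\Delta(S)$ lying between two positive multiples of a Dirichlet density.

For each $(\delta,\gamma)$, fix any deterministic optimal policies. Receivers best respond myopically, since their actions do not affect what they observe.

### 4.3 Aggregate Responses and Steady States

Consider a sender of class $C$ who faces $\pi_2$. For $\theta\in C$ let

$$N(\theta,s)=\mathbb E\sum_{t\ge0}\gamma^t\mathbf 1\{\theta_t=\theta,\ s_t=s\},\qquad N(C,s)=\sum_{\theta\in C}N(\theta,s).$$

These are expected lifetime counts. The aggregate sender response $\mathscr R_1[\pi_2]$ is given by

$$\lambda(\theta)\,\mathscr R_1[\pi_2](s|\theta)=(1-\gamma)\lambda(C)N(\theta,s).\tag{2}$$

The aggregate receiver response $\mathscr R_2[\pi_1]\in\Pi_2$ averages the play of receivers who face $\pi_1$, with weight $(1-\gamma)\gamma^t$ on age $t$.

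A *steady state* is a profile with $\pi_1=\mathscr R_1[\pi_2]$ and $\pi_2=\mathscr R_2[\pi_1]$. Both maps are uniformly convergent series of polynomials, so steady states exist by Brouwer's theorem.

**Definition 4.** A sequence $(\delta_k,\gamma_k)$ is *balanced* if $\gamma_k\to1$ and $(1-\delta_k)/(1-\gamma_k)$ is bounded. A *learning limit* is a limit of steady states along a balanced sequence.

Learning limits exist by compactness.

## 5 Learning Limits and Equilibrium Refinements

### 5.1 Who Experiments, and How Often

**Theorem 1.** *Take a balanced sequence and receiver strategies $\pi_2^k\to\pi_2^*$ in $\Pi_2$. Compute $N_k$ against $\pi_2^k$, and compute $L$ and $I$ at $\pi_2^*$. For every class $C$ and signal $s$:*

*(i) If $\theta\in C$ is not least-loss at $s$, then $N_k(\theta,s)=O(\log\log T_k)$.*

*(ii) We have $\liminf_k N_k(C,s)/\log T_k\ge1/I(C,s)$. If $L(C,s)>0$, then $N_k(C,s)/\log T_k\to1/I(C,s)$.*

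For intuition, suppose the sender is about to try $s$ as an expensive type. She could instead send her best known signals until a cheaper type arrives, and try $s$ then. She would obtain the same observation at a lower cost, after a delay whose expected length does not grow with $T$. Waiting is nearly free once she knows what to do in the meantime. The main work is to control the histories at which she does not know this, or is wrong about it.

### 5.2 LLE Is Necessary

A receiver sees each live signal at least on the order of $\log T$ times in his life. This is enough for him to learn who sends it.

**Lemma 1.** *Let $\gamma_k\to1$. Suppose that under $\pi_1^k$ signal $s$ has probability $x_k$, where $x_k/(1-\gamma_k)\to\infty$, and that the type distribution conditional on $s$ converges to $p$. Then every limit point of $\mathscr R_2[\pi_1^k](\cdot|s)$ lies in $\mathrm{MBR}(p,s)$.*

**Theorem 2.** *In every finite signaling game, every learning limit is an LLE.*

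### 5.3 LLE Is Generically Sufficient

A *shift* adds constants $d_1(\theta,s)$ to $u_1$ and $d_2(s,a)$ to $u_2$. Shifts preserve separability, so the next result also applies within the class of separable games.

**Theorem 3.** *Fix any signaling game and partition $\mathcal C$. For Lebesgue-almost every shift, the set of steady-state outcomes converges in Hausdorff distance to the set of LLE outcomes. This holds for every $Q$ with classes $\mathcal C$, all admissible sets $A_s$, all regular priors, and every balanced sequence.*

The proof shows that every LLE satisfying three regularity conditions is approached by steady-state outcomes. The pooling equilibria in Examples 1 and 2 satisfy them.

Combining Theorems 2 and 3 with Section 3 gives the following.

**Corollary 1.** *Let $Q$ be irreducible.*

*(a) In every separable game, every learning limit has a D1 outcome. For almost every shift, the learning outcomes are exactly the D1 outcomes.*

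*(b) In Spence games, all learning outcomes converge to the Riley outcome as the mesh tends to zero.*

*Both statements hold whether or not senders know the receiver's payoffs.*

## 6 Conclusion

For generic payoffs, the outcomes of learning depend on the type process only through $\lambda$ and its communicating classes. Permanent differences between senders enter off-path beliefs through information numbers. Temporary differences enter through a ranking of losses, and in separable games that ranking is D1.

Our constants depend on how long a sender must wait for a given type. We do not know what happens when this wait grows with the horizon, which is where the transition between the two predictions must occur. We also leave open lifetimes far longer than the horizon. With fixed types, Fudenberg and He (2026) show that senders who wrongly abandon their best signal can then determine off-path beliefs.

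## A Appendix

We first record two facts about information numbers.

**(I1)** Suppose $\theta$ can gain from $s$. Then $I(\theta,s)$ equals the infimum over *full-support* $\alpha$ with $u_1(\theta,s,\alpha)>U(\theta)$. It also equals the minimum over all $\alpha$ with $u_1(\theta,s,\alpha)\ge U(\theta)$. To see this, mix any $\alpha$ of the second kind with weight $\varepsilon$ on one of the first kind. The result is of the first kind, and the divergence rises by at most $-\log(1-\varepsilon)$.

The first form is upper semicontinuous in $\pi_2$ and the second is lower semicontinuous. So $I(\theta,s)$ is continuous wherever $\theta$ can gain. For fixed $U(\theta)$ it is convex in $\pi_2(\cdot|s)$, by joint convexity of KL.

**(I2)** Suppose $\theta$ cannot gain and $L(\theta,s)>0$. Then every $\alpha$ with $u_1(\theta,s,\alpha)\ge U(\theta)$ has infinite divergence, since it omits an action used by $\pi_2(\cdot|s)$.

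### A.1 Proof of Proposition 1

An equilibrium of the stated kind is an LLE. Conversely, an LLE already has the stated property after on-path and live signals.

For any other $s$, consider the bimatrix game in which one player picks $\theta$ and gets $u_1(\theta,s,a)-U(\theta)$, while the other picks $a$ and gets $u_2(\theta,s,a)$. Let $(p,\alpha)$ be a Nash equilibrium of this game. Then $\alpha$ is supported on $A_s^{\rm BR}\subseteq A_s$. As $s$ is not live, replacing $\pi_2(\cdot|s)$ by $\alpha$ leaves $U$ and the outcome unchanged. After the replacement, $p$ is supported on least-loss types and $\alpha\in\mathrm{MBR}(p,s)$. ∎

### A.2 Proof of Proposition 2

Use the description of LLE outcomes in Proposition 1. Each of the three concepts then asks, separately at each off-path $s$, for a permitted response in $\mathrm{MBR}(s)$ that deters deviation.

Let $\tau_\theta=U(\theta)-v(\theta,s)$ and $\tau=\min_\theta\tau_\theta$. Whatever the response, the least-loss types are those with $\tau_\theta=\tau$. A response $\alpha$ deters deviation exactly when $z(s,\alpha)\le\tau$.

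If all responses in $\mathrm{MBR}(s)$ deter, or none does, the three concepts agree at $s$. Otherwise some $\alpha\in\mathrm{MBR}(s)$ has $z(s,\alpha)=\tau$. This is because $\mathrm{MBR}(s)$ is connected, being the image of a simplex under a convex-valued upper hemicontinuous correspondence.

This $\alpha$ lies in $D^\circ(\theta)$ for each least-loss $\theta$ and in no $D(\theta')$, so least-loss types are not deleted. Every other type is deleted by comparison with a least-loss type. The survivors have identical sets $D$ and $D^\circ$, so later rounds delete nothing. ∎

### A.3 Proof of Proposition 3

Take equilibria as in Proposition 1, with mesh $\varepsilon_k\to0$. Pass to a subsequence along which the payoffs $U_k$ converge to $U$ and the outcomes converge weakly to $\nu$. Let

$$m(e)=\min_\theta\,[U(\theta)+c(\theta,e)],$$

and let $X(e)$ be the set of minimizers. Define $m_k$ and $X_k$ in the same way from $U_k$. The function $m$ is continuous and strictly increasing, and $m_k\to m$ uniformly. Single crossing gives $\max X(e)\le\min X(e')$ for $e<e'$.

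At a grid point $e$, the least-loss types are $X_k(e)$. Every wage paid is within $\varepsilon_k$ of the receiver's expectation of $\theta$. So the expected wage is at least $\min X_k(e)-\varepsilon_k$. It is at most $m_k(e)$, since losses are nonnegative.

Take grid points converging to some $e'>e$. Their minimizers eventually lie in $X(e')$, so $m(e')\ge\min X(e')\ge\max X(e)$. Letting $e'\downarrow e$ gives

$$m(e)\ge\max X(e)\quad\text{for all }e<\bar e.\tag{3}$$

On-path losses are zero. Hence, $\nu$-almost surely, $\theta\in X(e)$ and $w=m(e)\le\theta_n$. Also $\mathbb E_\nu w=\mathbb E_\nu\theta$, by iterated expectations.

By (3), $m(0)\ge\theta_1$. The assumption on $\bar e$ then gives $m(\bar e)>\theta_n$, so $e<\bar e$ almost surely. Now (3) gives $w\ge\theta$ almost surely, and equality of the means gives $w=\theta$.

Thus $\theta_i$ chooses the unique $e_i$ with $m(e_i)=\theta_i$, and $\theta_i\in X(e_i)$. Since $m(0)\ge\theta_1$, we have $e_1=0$. For $e_i<e<e_{i+1}$,

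$$\theta_i\le\min X(e)\le\max X(e)\le m(e)<\theta_{i+1},$$

so $X(e)=\{\theta_i\}$. By continuity, $\theta_i\in X(e_{i+1})$. This is (1), which determines $\nu$ uniquely. ∎

### A.4 Proof of Theorem 1

**Conventions.** Fix one class. Call it $\Theta$ and call its stationary distribution $\lambda$. Apply one affine transformation so that $u_1\in[0,1]$.

Write $\pi$ for a receiver strategy, and write $U^*,L^*$ for values at the limit $\pi^*$. Let $B(r)$ be the closed sup-norm ball of radius $r$ around $\pi^*$ in $\Pi_2$. Put $\beta=\delta\gamma$ and $\ell=\log T$.

We suppress $k$ where possible and take it to be large. Positive constants $c,K$ may change from line to line, but they never depend on $k$ or on the history.

Let $\sigma$ be the sender's optimal policy. Histories include the current type. At a history with posterior $\mu$, $\mathbb E_\mu$ is the expectation when $\pi$ is drawn from $\mu$ and the clock is reset to 0. We write $\mathbb P_\pi$ and $\mathbb E_\pi$ for a newborn sender who faces a given $\pi$.

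The sum $\sum_t\beta^tU(\theta_t;\pi)$ does not depend on the policy. So $\sigma$ minimizes expected discounted loss after every history it reaches.

**Comparison policies.** We compare $\sigma$ with policies that run a private copy of $\sigma$, and may spend several real periods carrying out one period of the copy. They use two devices, each starting at the current type $\theta$.

- A *sampling round* sends each signal once. It then sends arbitrary signals until just before a period with type $\theta$.
- A *detour through $\theta'\neq\theta$* replaces a period in which the copy sends $s$ as type $\theta$. The sender waits for type $\theta'$, sends $s$, and passes the response to the copy. She then waits for a period with type $\theta$, which is the last period of the detour. In all other periods of the detour she sends a fallback signal that depends on her type.

All other responses received during these devices are hidden from the copy. By irreducibility, both devices have expected length at most some constant $R$.

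Condition on $\pi$. By the strong Markov property, the copy's play has the same law as $\sigma$'s. It is independent of the sampling data and of the type paths inside the devices.

Let $\chi_t$ be the total loss incurred in carrying out the copy's period $t$. Losses are nonnegative and that period starts no earlier than date $t$. So optimality of $\sigma$ gives

$$\mathbb E_\mu\sum_t\beta^t\big[\chi_t-L(\theta_t,s_t;\pi)\big]\ge0.\tag{4}$$

**Lemma A.1.** *(a) If $\sigma$ sends $s$ as type $\theta$ at a history with posterior $\mu$, then for every $\theta'$,*

$$\mathbb E_\mu L(\theta,s;\pi)\le\mathbb E_\mu L(\theta',s;\pi)+R\max_{\theta''}\min_{s''}\mathbb E_\mu L(\theta'',s'';\pi).$$

*(b) If $L^*(\theta,s)>L^*(\theta',s)$, there is $r\in(0,1)$ such that at every history,*

$$\mathbb E_\mu\Big[\mathbf 1_{B(r)}(\pi)\sum_t\beta^t\mathbf 1\{\theta_t=\theta,s_t=s\}\Big]\le K.$$

*Proof.* For (a), make one detour at $t=0$, with fallback signals that minimize expected loss under $\mu$, and apply (4).

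For (b), use fallback signals that are optimal against $\pi^*$. Let $e(\pi)$ be their largest loss against $\pi$, so $e(\pi^*)=0$. Choose $r,\eta>0$ and an integer $J$ such that

$$\Psi(\pi):=L(\theta',s;\pi)-L(\theta,s;\pi)+Re(\pi)+R/J\le-\eta\quad\text{on }B(3r).$$

Let $\hat\pi_m$ be the empirical strategy from $m$ sampling rounds. By Hoeffding's inequality, there is $m_0$ such that $\sum_{m\ge m_0}\mathbb P(\|\hat\pi_m-\pi\|>r\mid\pi)\le1/2$ for all $\pi$. Let $j^*\le\infty$ be the least $j\ge0$ with $\hat\pi_{m_0+j}\notin B(2r)$. Let $t_1<t_2<\dots$ be the periods in which the copy sends $s$ as $\theta$, with $t_i=\infty$ if there are fewer than $i$.

The comparison policy begins with $m_0$ sampling rounds. For each $i\le Jj^*$ it carries out period $t_i$ by a detour through $\theta'$. If this $i$ is a multiple of $J$, it precedes the detour with one more sampling round. At each $t_i$ it therefore has the data needed to tell whether $i\le Jj^*$.

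Since $\beta^{t_{jJ}}\le J^{-1}\sum_{(j-1)J<i\le jJ}\beta^{t_i}$, inequality (4) yields

$$0\le m_0R+\mathbb E_\mu\Big[\Psi(\pi)\sum_{i\le Jj^*}\beta^{t_i}\Big].$$

For $\pi\notin B(3r)$, we have $\mathbb E[j^*|\pi]\le1/2$ and $\Psi\le1+2R$. For $\pi\in B(r)$, we have $j^*=\infty$ with probability at least $1/2$, independently of the $t_i$. Hence

$$\tfrac\eta2\,\mathbb E_\mu\Big[\mathbf 1_{B(r)}\sum_i\beta^{t_i}\Big]\le m_0R+\tfrac J2(1+2R).\qquad∎$$

Next suppose $L^*(\theta,s)>3\eta>0$ for every $\theta$. Let

$$W_\eta=\{\alpha\in\Delta(A_s):u_1(\theta,s,\alpha)\ge U^*(\theta)-3\eta\text{ for some }\theta\}.$$

Call a history *settled* if the posterior probability of $\pi(\cdot|s)\in W_\eta$ is at most $1/(T\ell)$. Let $\mathcal N=\sum_t\beta^t\mathbf 1\{s_t=s\}$.

**Lemma A.2.** *There is $r\in(0,1)$ such that the following hold at every settled history.*

*(a) Suppose each $\theta$ has a signal $\hat s(\theta)\ne s$ with $\mu\big(u_1(\theta,\hat s(\theta),\pi)<U^*(\theta)-2\eta\big)\le1/(T\ell)$. Then $\sigma$ does not send $s$.*

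*(b) $\mathbb E_\mu[\mathbf 1_{B(r)}(\pi)\,\mathcal N]\le K\ell^{2/3}$.*

*Proof.* Consider any preliminary phase that ends just before a period with the current type and has expected total loss $\chi$. Let its data $Y$ determine an event $F$ and signals $\hat s(\theta)$, all different from $s$ on $F$. We claim that

$$\mathbb E_\mu\Big[\mathbf 1_F\sum_t\beta^t\mathbf 1\{s_t=s\}\big(u_1(\theta_t,\hat s(\theta_t),\pi)-u_1(\theta_t,s,\pi)\big)\Big]\le\chi.\tag{5}$$

Here $(\theta_t,s_t)$ follows $\sigma$ and is independent of $Y$ given $\pi$.

To prove the claim, run a copy of $\sigma$ after the phase, hiding $Y$ from it. On $F$, first draw $\alpha$ from the posterior of $\pi(\cdot|s)$ given $Y$. Whenever the copy then calls for $s$, send $\hat s(\theta_t)$ instead and give the copy a draw from $\alpha$.

The posterior given $Y$ is a product across signals. So the joint law of $Y$, the coordinates of $\pi$ other than $s$, and the copy's play is the same as if the copy saw true responses. On $F$, payoffs after the phase depend only on these variables. Dated from the end of the phase, the expected discounted loss is therefore that of $\sigma$ minus the left side of (5). Postponing nonnegative losses cannot increase them, so optimality of $\sigma$ gives (5).

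Let $\mathrm{Bad}$ be the event that $F$ occurs and either $\pi(\cdot|s)\in W_\eta$ or some $\hat s(\theta)$ pays less than $U^*(\theta)-2\eta$. On $F\setminus\mathrm{Bad}$ each payoff difference in (5) is at least $\eta$. As $\mathcal N\le T$,

$$\eta\,\mathbb E_\mu[\mathbf 1_F\mathcal N]\le\chi+2T\,\mathbb P(\mathrm{Bad}).\tag{6}$$

For (a), take an empty phase and let $F$ be the sure event. Then (6) gives $\mathbb E_\mu\mathcal N\le K/\ell<1$, so $s$ is not sent now.

For (b), take $m=\lceil\ell^{2/3}\rceil$ sampling rounds, and let $\hat s(\theta)$ be a best response to $\hat\pi_m$. Then play $\hat s(\cdot)$ until every type has occurred $m'=\lceil\ell/\eta^2\rceil$ times and the initial type is about to recur. The expected loss per period in this second stage is at most $K\,\mathbb E\|\hat\pi_m-\pi\|\le K/\sqrt m$. So

$$\chi\le Rm+Km'/\sqrt m\le K\ell^{2/3}.$$

Let $F$ be the event that, for every $\theta$, $\hat s(\theta)\ne s$ and her first $m'$ second-stage payoffs average at least $U^*(\theta)-\eta$. Hoeffding's inequality gives $\mathbb P(\mathrm{Bad})\le1/(T\ell)+|\Theta|T^{-2}$.

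Choose $r$ so small that best responses to strategies in $B(2r)$ are optimal against $\pi^*$ and pay at least $U^*(\theta)-\eta/2$ on $B(r)$. Then $\mathbb P(F|\pi)\ge1/2$ on $B(r)$ for large $T$, and (6) gives (b). ∎

**Posterior estimates.** Suppose the responses to each signal are read in order from an i.i.d. list, with independent lists for different signals. Fix a signal with prior marginal $g$. After $n$ responses with empirical distribution $\hat\alpha$, the likelihood is $f(\alpha)=f(\hat\alpha)e^{-n\mathrm{KL}(\hat\alpha\|\alpha)}$.

By regularity, $g$ has density at least $c\prod_a\alpha(a)^b$ for some $b\ge0$. So for some constant $D$, every set $(1-x)\alpha+x\Delta(A_s)$ has prior mass at least $cx^D$. On this set $f\ge(1-x)^nf(\alpha)$. Taking $x=\varepsilon/(n+1)$ gives, for each fixed $\varepsilon\in(0,1]$ and all $\alpha$,

$$\int_{\|\alpha'-\alpha\|\le\varepsilon}f(\alpha')\,g(d\alpha')\ge c(n+1)^{-D}f(\alpha).\tag{7}$$

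Hence the posterior $g_n$ satisfies, for every measurable set $W$,

$$g_n(W)\le K(n+1)^D\exp\big(-n\inf\nolimits_{\alpha\in W}\mathrm{KL}(\hat\alpha\|\alpha)\big).\tag{8}$$

We also use Pinsker's inequality, $\mathrm{KL}(\hat\alpha\|\alpha)\ge2\|\hat\alpha-\alpha\|^2$. Let $\mu_t$ be the sender's posterior at date $t$.

**Lemma A.3.** *Fix $r\in(0,1)$ and let $M=\sup_t1/\mu_t(B(r))$. Then $\mathbb E_\pi M^{1+r/4}\le K$ for all $\pi\in B(r/2)$.*

*Proof.* Put $\varepsilon=r/4$, and write $B(r)=\prod_sB_s$. By independence of the priors and of the lists, it suffices to bound $\mathbb E\sup_ng_n(B_s)^{-(1+\varepsilon)}$ for each $s$. Let $\alpha_0=\pi(\cdot|s)$.

Suppose $\|\hat\alpha-\alpha_0\|\le\varepsilon$. Then $B_s$ contains the $\varepsilon$-ball around $\hat\alpha$. So $g_n(B_s)\ge c$, by (8) for large $n$ and by (7) for the remaining $n$.

Otherwise, apply (7) at $\alpha=(1-\varepsilon)\alpha_0+\varepsilon\hat\alpha$, whose $\varepsilon$-ball lies in $B_s$. Convexity of KL gives

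$$1/g_n(B_s)\le K(n+1)^De^{(1-\varepsilon)n\mathrm{KL}(\hat\alpha\|\alpha_0)}.$$

There are at most $(n+1)^{|A|}$ values of $\hat\alpha$, each with probability at most $e^{-n\mathrm{KL}(\hat\alpha\|\alpha_0)}$. In this case $\mathrm{KL}(\hat\alpha\|\alpha_0)\ge2\varepsilon^2$. Since $(1+\varepsilon)(1-\varepsilon)=1-\varepsilon^2$, this case contributes at most $K\sum_n(n+1)^{2D+|A|}e^{-2n\varepsilon^4}<\infty$. ∎

The next lemma turns bounds under the posterior into bounds under the truth.

**Lemma A.4.** *Let $X_t\in\{0,1\}$ be determined by the history at date $t$, and let $\rho=\sup\{t:X_t=1\}$. Suppose that at every history with $X_t=1$,*

$$\mathbb E_{\mu_t}\Big[\mathbf 1_{B(r)}\sum_{u\ge0}\beta^uX_{t+u}\Big]\le\Gamma.$$

*Let $q$ be the Hölder conjugate of $1+r/4$. Then for all $\pi\in B(r/2)$ and $0\le t_0\le T$,*

$$\mathbb E_\pi\sum_t\gamma^tX_t\le K\Gamma\big[1+\log(1+t_0)+\ell\,\mathbb P_\pi(\rho>t_0)^{1/q}\big].$$

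*Proof.* Let $f_t$ be the likelihood of all responses before date $t$. Put

$$Z_t=\int_{B(r)}\frac{f_t(\pi')}{f_t(\pi)}\,\mu_0(d\pi').$$

Under $\mathbb P_\pi$ this is a nonnegative supermartingale with $Z_0\le1$. So $Z^*=\sup_tZ_t$ satisfies $\mathbb P_\pi(Z^*\ge x)\le1/x$. By (7), $Z_t\ge c(t+1)^{-D|S|}$.

Let $V_t=\beta^tZ_t$. Changing measure from $\pi$ to each $\pi'\in B(r)$ shows that, at a history $h_t$ with $X_t=1$,

$$\mathbb E_\pi\Big[\sum_{u\ge t}X_uV_u\,\Big|\,h_t\Big]\le V_t\,\mathbb E_{\mu_t}\Big[\sum_{u\ge0}\beta^uX_{t+u}\,\Big|\,B(r)\Big]\le\frac{\Gamma V_t}{\mu_t(B(r))}.$$

Let $\tau_1$ be the first date with $X_t=1$. Let $\tau_{j+1}$ be the first date after $\tau_j$ with $X_t=1$ and $V_t<V_{\tau_j}/2$. Every $u\in[\tau_j,\tau_{j+1})$ with $X_u=1$ has $V_u\ge V_{\tau_j}/2$. The conditional expected number of such dates is therefore at most $2\Gamma/\mu_{\tau_j}(B(r))$. Hence

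$$\mathbb E_\pi\sum_t\gamma^tX_t\le2\Gamma\,\mathbb E_\pi\Big[M\sum_j\gamma^{\tau_j}\Big].$$

The sequence $V_{\tau_j}$ starts at or below $Z^*$ and at least halves at each step. The lower bound on $Z_t$ therefore gives

$$\#\{j:\tau_j\le t\}\le K\big[1+\log^+Z^*+\log(1+t)+t/T\big].$$

On $\{\rho\le t_0\}$, this bound at $t=t_0$ bounds $\sum_j\gamma^{\tau_j}$. In all cases,

$$\sum_j\gamma^{\tau_j}=(1-\gamma)\sum_t\gamma^t\,\#\{j:\tau_j\le t\}\le K(\log^+Z^*+\ell),$$

because balance implies $1/(1-\gamma)\le KT$. The variable $\log^+Z^*$ has bounded moments of every order. Hölder's inequality and Lemma A.3 complete the proof. ∎

We now prove the theorem. Probabilities are under $\pi^k$ unless stated otherwise. Let $n_s(t)$ be the number of uses of $s$ before date $t$.

**Step 1: Uses at unsettled histories.** Suppose every type has positive loss at $s$. Let $I_\eta=\min_{\alpha\in W_\eta}\mathrm{KL}(\pi^*(\cdot|s)\|\alpha)\in(0,\infty]$. By compactness, lower semicontinuity, (I1), and (I2), we have $I_\eta\to I(\Theta,s)$ as $\eta\downarrow0$.

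Fix $I'\in(0,I_\eta)$. Every $\hat\alpha$ in some neighborhood of $\pi^*(\cdot|s)$ has divergence at least $I'$ to $W_\eta$. By (8), a history with such an $\hat\alpha$ is settled once $n_s(t)\ge(1+o(1))\ell/I'$.

By Hoeffding's inequality, the expected number of $n$ for which the first $n$ responses give an $\hat\alpha$ outside this neighborhood is bounded. Each value of $n_s(t)$ accounts for at most one use of $s$. So

$$\limsup_k\ \ell^{-1}\,\mathbb E[\text{number of uses of }s\text{ at unsettled histories}]\le1/I_\eta.\tag{9}$$

**Step 2: A crude bound.** Suppose $L^*(\theta,s)>0$. If $\theta$ is not least-loss, Lemmas A.1(b) and A.4 with $t_0=0$ give $N(\theta,s)\le K\ell$. Otherwise every type has positive loss. Then (9) and Lemmas A.2(b) and A.4 give $N(\theta,s)\le K\ell^{5/3}$.

Since $\gamma^T\ge\beta^T\ge c$, the expected number of dates $t<T$ with $L^*(\theta_t,s_t)>0$ is at most $K\ell^2$.

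Let $\ell^3\le t\le T$. By Chebyshev's inequality for finite irreducible chains, each $\theta$ occurs at least $\lambda(\theta)t/2$ times before $t$, except with probability $K/t$. By Markov's inequality, at most half that many dates have positive loss, except with probability $K\ell^2/t$. So with probability at least $1-K\ell^2/t$:

$$\text{each type has a signal, optimal for it against }\pi^*,\text{ with at least }\ell^2\text{ uses before }t.\tag{10}$$

**Step 3: The lower bound in (ii).** There is nothing to prove unless some $\theta$ can gain from $s$. Take a full-support $\alpha$ with $u_1(\theta,s,\alpha)>U^*(\theta)$, and replace the $s$-coordinate of each $\pi^k$ by $\alpha$. At the limit of the new sequence, $s$ is the unique optimal signal for $\theta$. By (10) for that sequence, $n_s(t)<\ell^2$ has probability at most $K\ell^2/t$ under it.

Let $\Lambda_j$ be the log-likelihood ratio of $\pi^k(\cdot|s)$ to $\alpha$ for the first $j$ responses. For $n\le\ell^2$, $\ell^3\le t\le T$, and $x>0$, a change of measure gives

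$$\mathbb P(n_s(t)<n)\le\mathbb P\big(\max_{j<n}\Lambda_j>x\big)+Ke^x\ell^2/t.\tag{11}$$

The increments of $\Lambda_j$ have bounded variance, and their mean tends to $H=\mathrm{KL}(\pi^*(\cdot|s)\|\alpha)>0$. Take

$$n=\lfloor(1-2\varepsilon)\ell/H\rfloor,\qquad x=(1-\varepsilon)\ell,\qquad t=\lfloor T/\ell\rfloor.$$

Both terms in (11) vanish, the first by Kolmogorov's inequality. Also $\gamma^t\to1$. So $\liminf N(\Theta,s)/\ell\ge(1-2\varepsilon)/H$. Let $\varepsilon\downarrow0$, optimize over $\alpha$ and $\theta$, and use (I1).

**Step 4: A good event.** Fix $q>1$ and $\xi>0$. Let $n=\lceil q\log\ell/(2\xi^2)\rceil$ and $t_0=\lceil\ell^b\rceil$. Let $G$ be the event that:

- statement (10) holds at $t=t_0$;
- every signal from which some type in the class can gain has at least $n$ uses before $t_0$;
- for every signal and every $m\ge n$, the empirical distribution of the first $m$ responses is within $2\xi$ of $\pi^*$.

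The third condition fails with probability at most $K\ell^{-q}$, by Hoeffding's inequality. For the second, use (11) with $x=n\log(1/\min_a\alpha(a))$. The first term is then zero, and $e^x$ is bounded by a fixed power of $\ell$. So for a large enough constant $b$, $\mathbb P(G^c)\le K\ell^{-q}$.

Consequently, if $\rho\le t_0$ on $G$ and $q$ is the exponent in Lemma A.4, that lemma gives

$$\mathbb E\sum_t\gamma^tX_t\le K\Gamma\log\ell.\tag{12}$$

**Step 5: Proof of (i).** Let $L^*(\theta,s)>L^*(\theta',s)$, and take $r$ from Lemma A.1(b). Put $X_t=\mathbf 1\{\theta_t=\theta,\ s_t=s,\ n_s(t)\ge n\}$. The hypothesis of Lemma A.4 holds with $\Gamma=K$.

Consider a date $t\ge t_0$ on $G$. Call a signal *well sampled* if it has at least $n$ uses. By (8), with posterior probability at least $1-\xi$, the responses to all well-sampled signals are within $3\xi$ of $\pi^*$.

For such $\pi$, every type has $|U(\cdot\,;\pi)-U^*(\cdot)|\le K\xi$. The lower bound holds because each type has a well-sampled optimal signal. The upper bound holds because any signal that could pay more than $U^*$ is well sampled. These constants $K$ do not depend on $\xi$.

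So the posterior expected loss of any type from any well-sampled signal is within $K\xi$ of its value at $\pi^*$. In particular, the last term in Lemma A.1(a) is at most $K\xi$. For small $\xi$, that lemma forces $X_t=0$. By (12),

$$N(\theta,s)\le n+K\log\ell=O(\log\log T).$$

**Step 6: The upper bound in (ii).** Suppose every type has positive loss at $s$. Fix a small $\eta$ and take $r$ from Lemma A.2. Let $X_t$ indicate a use of $s$ at a settled history. The hypothesis of Lemma A.4 holds with $\Gamma=K\ell^{2/3}$.

On $G$, at dates $t\ge t_0$, each type has an optimal signal $\hat s(\theta)\ne s$ with at least $\ell^2$ uses. By (8), the posterior probability that its response is more than $3\xi$ from $\pi^*$ is below $1/(T\ell)$. For small $\xi$, Lemma A.2(a) forces $X_t=0$.

By (12), settled uses contribute $O(\ell^{2/3}\log\ell)=o(\ell)$. Adding (9) gives $\limsup N(\Theta,s)/\ell\le1/I_\eta$. Now let $\eta\downarrow0$. ∎

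### A.5 Proofs of Lemma 1 and Theorem 2

*Proof of Lemma 1.* The age $t$ of a random receiver satisfies $tx_k\to\infty$ in probability. Suppose he has met type $\theta$ a total of $n_\theta$ times and has seen $(\theta,s)$ a total of $m_\theta$ times. By Chebyshev's inequality, $n_\theta/t\to\lambda(\theta)$ and $m_\theta/(tx_k)\to p(\theta)$ in probability.

Under a Dirichlet prior, his posterior on $\pi_1(s|\theta)$ would have mean $(m_\theta+O(1))/(n_\theta+O(1))$ and standard deviation $O(\sqrt{m_\theta+1}/n_\theta)$. His actual posterior is at most a constant multiple of this one. So its mean is

$$\frac{m_\theta+O(\sqrt{m_\theta+1})}{n_\theta+O(1)}.$$

Multiplied by $\lambda(\theta)/x_k$, this tends to $p(\theta)$ in probability. His belief after $s$ therefore tends to $p$. With probability tending to one, his action is a best response to $p$. ∎

*Proof of Theorem 2.* Let steady states converge to $\pi^*$ along a balanced sequence. If $L(\theta,s)>0$, Theorem 1 gives $N_k(\theta,s)=O(\log T_k)$. Then (2) gives $\pi_1^*(s|\theta)=0$. Lemma 1 shows that the receiver best responds after on-path signals. So $\pi^*$ is a Nash equilibrium.

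Let $s$ be live, and put $N_k(s)=\sum_C\lambda(C)N_k(C,s)$. By Theorem 1(ii), $N_k(s)\ge c\log T_k$. Signal $s$ has probability $(1-\gamma_k)N_k(s)$, and type $\theta\in C$ has conditional probability $\lambda(C)N_k(\theta,s)/N_k(s)$.

Along a subsequence, these conditional probabilities converge to some $p$, and $\log T_k/N_k(s)$ converges to some $\kappa\in[0,\infty)$. Parts (i) and (ii) of Theorem 1 give parts (a) and (b) of Definition 1. Lemma 1 gives $\pi_2^*(\cdot|s)\in\mathrm{MBR}(p,s)$. ∎

### A.6 Proof of Theorem 3

By Theorem 2 and compactness, it suffices to show that, for almost every shift, each LLE outcome is the limit of steady-state outcomes along any given balanced sequence. There are finitely many choices of $(A_s)$, so we may fix one.

**Step 1: Regular equilibria.** Let $\pi^*$ be an LLE with on-path signals $S^*$. The first regularity condition is:

**(R1)** For all $s\notin S^*$, all $\theta$, and all $a$, we have $L(\theta,s)>0$ and $u_1(\theta,s,a)\ne U(\theta)$.

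Under (R1), losses at off-path signals stay positive near $\pi^*$, and the set of types that can gain from each of them is locally constant. This remains true however we change the responses to off-path signals that are not live. We call those signals *dead*.

Introduce three groups of auxiliary agents, each choosing a mixture.

1. Each type $\theta$ chooses from $S^*$, with payoffs $u_1(\theta,s,\pi_2)$. For each $s\in S^*$, a receiver chooses from $A_s$, with expected payoffs under the Bayesian posterior.
2. For each live $s\notin S^*$ and each class $C$ with $I(C,s)<\infty$, an agent chooses $x_{C,s}\in\Delta(C)$, with payoffs $-L(\theta,s;\pi_2)$.
3. For each live $s\notin S^*$, a receiver chooses from $A_s$. His payoffs are expected payoffs under the belief proportional to $\sum_Cx_{C,s}\,\lambda(C)/I(C,s;\pi_2)$.

Write $x$ for a profile of these mixtures, together with the responses to dead signals. The LLE and its supporting beliefs give a profile $x^*$ at which every agent optimizes. By (I1), all payoffs are continuous near $x^*$.

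For each agent, choose a reference option in the support of $x^*$. Define:

- $y_b$, the probabilities of the other used options of group $b$, minus their values at $x^*$;
- $\Phi_b(x)$, the payoffs of those options, minus the payoffs of the reference options;
- $z$, the probabilities of all unused options.

The LLE is *regular* if (R1) and the following two conditions hold.

**(R2)** Unused options are strictly suboptimal at $x^*$.

**(R3)** There is a linear isomorphism $y\mapsto(w_1,w_2,w_3)$, with $\dim w_b=\dim y_b$, such that on $\{z=0\}$:

- $\Phi_1=w_1+o(|w_1|)$;
- $\Phi_2=w_2$ when $w_1=0$;
- $\Phi_3=w_3+o(|w_3|)$ when $w_1=0$ and $w_2=0$.

**Step 2: For almost every shift, all LLE are regular.** We use a standard consequence of Rademacher's theorem and the area formula (Evans and Gariepy, 1992, Chapter 3). Let a map from an open subset of $\mathbb R^m$ to $\mathbb R^n$ be locally Lipschitz. If $m<n$, its image is null. If $m=n$, almost every value has countably many preimages, and at each of them the map is differentiable with invertible derivative.

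There are finitely many choices of $S^*$ and of supports, so fix them. The exceptional set of shifts is a projection of a Borel set, hence Lebesgue measurable. By Fubini's theorem we may choose the shifts in stages.

*On-path signals.* On $\{z=0\}$, the payoffs of group 1 are smooth functions of its own mixtures, and the shifts on $S^*$ add independent constants to them. So for almost all such shifts, $\Phi_1=0$ has countably many solutions, each with invertible derivative. These solutions do not depend on the shifts of unused options, so those options almost never tie. Let $w_1$ be the derivative applied to $y_1$. Each solution determines $U$. Fix one.

*Sender shifts at $s\notin S^*$.* Regard $L(\theta,s)=U(\theta)-u_1(\theta,s,\alpha)$ as an affine function of the response $\alpha$. Consider the following systems of equations on the affine hull of a face of $\Delta(A_s)$:

- $L(\theta,s)=0$ for all $\theta$ in a set $Z$;
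- $L(\cdot,s)$ is constant on each of some disjoint sets $Z_C$, written as $\sum_C(|Z_C|-1)$ equations.

The constant terms vary freely with $d_1(\cdot,s)$. So for almost every $d_1(\cdot,s)$, each system is either inconsistent or of full rank. Also $u_1(\theta,s,a)\ne U(\theta)$ for all $\theta$ and $a$.

*Receiver shifts at $s\notin S^*$.* Suppose the LLE response uses $n+1$ actions. If $s$ is live, the receiver must satisfy $n$ indifference conditions, whose constant terms vary freely with $d_2(s,\cdot)$.

Suppose first that the set $Z$ of types with zero loss is nonempty. Full rank gives $|Z|\le n$. No action pays a type in $Z$ exactly $U(\theta)$, so each of them can gain. Hence $s$ is live and $\kappa=0$. The belief then lies in $\Delta(Z)$, which has dimension less than $n$. The indifference conditions can hold only for a null set of $d_2(s,\cdot)$. This proves (R1).

Now let $s$ be live, with positive losses. For each class with $I(C,s)<\infty$, let $Z_C$ be its set of least-loss types, and put $j=\sum_C(|Z_C|-1)$. The response lies in a relatively open convex set of dimension $n-j$, on which all losses are positive. The mixtures $x_{C,s}$ lie in $\prod_C\Delta(Z_C)$, which has dimension $j$.

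By (I1), the finite information numbers are positive and convex in the response. So the receiver's payoff differences are locally Lipschitz functions of these $n$ variables.

If some $x_{C,s}$ lacked full support on $Z_C$, the variables would lie in a set of dimension below $n$. This can happen only for a null set of $d_2(s,\cdot)$. For almost all other shifts there are countably many solutions, each with invertible derivative. As before, unused actions almost never tie. This proves (R2).

Finally, collect these coordinates over all live $s\notin S^*$. Let $w_2$ be the full-rank linear map that gives $\Phi_2$ when $w_1=0$ and $z=0$. Let $w_3$ be any linear function of $(y_2,y_3)$ that agrees with the derivative just found on $\{w_2=0\}$. This gives (R3).

**Step 3: Approximate best replies have a fixed point.** Say that $x'$ is an *$\varepsilon$-best reply* to $x$ if each agent's mixture in $x'$ is within $\varepsilon$ of optimal against $x$. Let $\pi^*$ be regular, and put

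$$\Omega=\{x:|w_b|\le\varepsilon_b\text{ for }b=1,2,3,\ \ 0\le z\le\varepsilon_0\}.$$

Here $|\cdot|$ is the Euclidean norm, and the responses to dead signals are unrestricted. For small radii, $\Omega$ is a compact convex set of profiles.

Fix a small $\zeta>0$. By (R3) and continuity, we can choose arbitrarily small $\varepsilon_3,\varepsilon_2,\varepsilon_1,\varepsilon_0$, in that order, such that $|\Phi_b-w_b|\le\zeta\varepsilon_b$ on $\Omega$ and $\varepsilon_0\le\zeta\min_{b\ge1}\varepsilon_b$.

Let $x'$ be an $\varepsilon$-best reply to $x\in\Omega$, with $\varepsilon$ much smaller than $\varepsilon_0$. By (R2), $z'\le\varepsilon_0$. Every used option has probability bounded away from zero on $\Omega$. So the total gain of group $b$ in switching from $x$ to $x'$ is at least $c|\Phi_b|-K\varepsilon$. This gain also equals $(y_b'-y_b)\cdot\Phi_b+O(\varepsilon_0)$. The constants do not depend on the radii. So for small $\zeta$,

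$$(y_b'-y_b)\cdot w_b\ge(c-K\zeta)\varepsilon_b>0\quad\text{whenever }|w_b|=\varepsilon_b.\tag{13}$$

Suppose $x\mapsto x'$ is a continuous selection of $\varepsilon$-best replies on $\Omega$. Define a self-map of $\Omega$ as follows. Replace $w_b$ by the projection of $w_b-(y'_b-y_b)$ on the ball of radius $\varepsilon_b$. Replace $z$ and the dead responses by their values in $x'$.

By Brouwer's theorem this map has a fixed point. If $|w_b|=\varepsilon_b$ there, then $y'_b-y_b$ would be a nonpositive multiple of $w_b$, contradicting (13). So $|w_b|<\varepsilon_b$, which forces $y_b'=y_b$ for each $b$. Thus $x'=x$.

**Step 4: Constructing steady states.** Fix $k$ and $x\in\Omega$, with receiver part $\pi_2$. Let $\pi_1=\mathscr R_1[\pi_2]$. Define $x'$ as follows.

- Type $\theta$'s mixture is $\pi_1(\cdot|\theta)$ conditioned on $S^*$.
- The mixture $x'_{C,s}$ is the type distribution under $\pi_1$, conditional on class $C$ and signal $s$.
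- The receiver part is $\mathscr R_2[\tilde\pi_1]$, where $\tilde\pi_1$ is defined next.

To obtain $\tilde\pi_1$, start from the joint distribution of types and off-path signals under $\pi_1$. For each pair $(C,s)$ in group 2, redistribute its mass among the types in $C$ according to $x_{C,s}$. Then spread each type's remaining mass over $S^*$ according to her mixture in $x$.

Consider any sequence $x^k\to x$ in $\Omega$. Theorem 1 shows the following.

- All off-path masses vanish, and the mass of each pair $(C,s)$ in group 2 is eventually positive.
- In the limit, the types in group 1 and the agents in group 2 use only options that are optimal against $x$.
- After each live $s\notin S^*$, the class weights become proportional to $\lambda(C)/I(C,s)$, and the probability of $s$ divided by $1-\gamma_k$ diverges.

By Lemma 1, the receivers in groups 1 and 3 also best reply to $x$ in the limit. Since $\Omega$ is compact, for all large $k$ the map $x\mapsto x'$ is well defined, continuous, and an $\varepsilon$-best reply on all of $\Omega$.

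Step 3 gives a fixed point. At that point $\tilde\pi_1=\pi_1$, so $(\pi_1,\pi_2)$ is a steady state. Its off-path masses vanish as $k\to\infty$, and the radii of $\Omega$ were arbitrarily small. Hence there are steady states, along the whole balanced sequence, whose outcomes converge to the outcome of $\pi^*$. ∎
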